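\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On sharp H\"older exponents for weak uniqueness in a degenerate chain of SDEs with stable-like noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a nonlinear chain of differential equations in which a multiplicative L\'evy noise of order $\alpha$ enters the first equation only. For every $\alpha\in(0,2)$ we prove weak existence and uniqueness if the drift of the $i$-th equation is H\"older continuous in the $j$-th variable, $j\ge i$, with an index larger than $(1+\alpha(i-2))/(1+\alpha(j-1))$. None of the positive thresholds can be lowered. The L\'evy measure may be singular, and the noise coefficient may have any positive H\"older index. We also show that the solution is strong Feller and has a transition density, whose principal part in small time is given explicitly.
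\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{SDE}
\begin{aligned}
dX^1_t&=\big(F_1(t,X_t)+b(t,X_t)\big)\,dt+\sigma(t,X_{t-})\,dZ_t,\\
dX^i_t&=F_i(t,X^{i-1}_t,\dots,X^n_t)\,dt,\qquad i=2,\dots,n,
\end{aligned}
\end{equation}
where $X^i$ takes values in $\R^{d_i}$ and $Z$ is a L\'evy process of $\alpha$-stable type. The term $b$ is bounded and measurable, and is allowed only when $\alpha>1$. The noise reaches the lower equations through the derivatives $\partial F_i/\partial x_{i-1}$, which are assumed to have full rank. For $n=2$ and $F_2=x_1$, \eqref{SDE} describes the velocity and the position of a particle. Let $\beta_{ij}$ be the H\"older index of $F_i$ in the variable $x_j$, $j\geq i$. We ask how small these indices can be if \eqref{SDE} is to have a unique weak solution.

Up to the critical values, the answer is known in two cases. For a single equation it is $\alpha+\beta_{11}>1$; necessity goes back to Tanaka, Tsuchiya and Watanabe \cite{TTW}, and sufficiency to Kulik \cite{K}. For a chain driven by a Brownian motion it is $\beta_{ij}>(2i-3)/(2j-1)$, by Chaudru de Raynal and Menozzi \cite{CM}. Both are instances of
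\begin{equation}\label{balance}
\beta_{ij}>\frac{1+\alpha(i-2)}{1+\alpha(j-1)},\qquad 1\le i\le j\le n,
\end{equation}
which, following \cite{K}, we call the \emph{balance condition}. For a chain with jumps, Marino and Menozzi \cite{MM} gave counterexamples below these thresholds. They proved uniqueness under the condition
\begin{equation}\label{old}
\beta_{ij}>\frac{1+\alpha(j-2)}{1+\alpha(j-1)},\qquad j\ge2,\quad i\le j,
\end{equation}
which matches \eqref{balance} only for $i=j$. For example, when $\alpha=3/2$ the range $1/4\le\beta_{23}\le5/8$ is left undecided. Their theorem also requires that $\alpha>1$, that $F_i$ is linear in $x_{i-1}$, and that the L\'evy measure is absolutely continuous whenever $\sigma$ depends on $x$.

We prove that \eqref{balance} is sufficient, with none of these restrictions. In particular, we cover the whole supercritical range $\alpha<1$, nonlinear transmission of the noise, and multiplicative noise with independent stable coordinates.

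The heuristic meaning of \eqref{balance} is as follows. In a short time $t$ the noise, integrated $j-1$ times, moves $X^j$ by about $t^{j-1+1/\alpha}$. An error of size $e$ in $X^j$ changes $F_i$ by $e^{\beta_{ij}}$, and this change returns to $X^j$ after $j-i+1$ integrations. Two deterministic solutions can therefore separate by $t^{(j-i+1)/(1-\beta_{ij})}$. Condition \eqref{balance} says that the first displacement is the larger one.

Our proof rests on the idea of \cite{K}. There the drift is mollified at the scale of the noise, and the equation is frozen along the flow of the mollified drift. The balance condition makes the error of this approximation small compared with the noise. Uniqueness is then obtained by testing an arbitrary weak solution against approximately harmonic functions. We keep this scheme, mollifying each variable at its own scale. However, we do not sum a parametrix series, since the pointwise kernel bounds needed for that are not available here. Instead we use the frozen equation over one short time step, and we use it twice. It first gives a H\"older estimate of any order $s<\alpha$ for the approximately harmonic functions. It then shows that this estimate is already enough for uniqueness.

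Section~\ref{s2} contains the statements and a comparison with earlier work. Section~\ref{s3} outlines the method and collects auxiliary estimates. Well-posedness and the properties of the law are proved in Section~\ref{s4}, and sharpness in Section~\ref{s5}.

\section{Main results}\label{s2}

\subsection{Notation and assumptions}

We work on the time interval $[0,1]$. Points of $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$ are written $x=(x_1,\dots,x_n)$, and $Bz=(z,0,\dots,0)$ for $z\in\R^{d_1}$. A weak solution of \eqref{SDE} is a c\`adl\`ag adapted solution on some filtered probability space on which $Z$ is a L\'evy process with respect to the filtration $(\F_t)$. Put
$$
\kappa_i=1+\alpha(i-1),\qquad D_rx=(r^{\kappa_1}x_1,\dots,r^{\kappa_n}x_n),\qquad \rho(x)=\max_i|x_i|^{1/\kappa_i}.
$$
Then $\rho(x-y)$ is a metric, $\rho(D_rx)=r\rho(x)$, and \eqref{balance} reads $\beta_{ij}\kappa_j>\kappa_i-\alpha$.

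All coefficients are Borel. We fix $\alpha\in(0,2)$, $K\ge1$ and $\eta,\beta_{ij}\in(0,1]$, and assume the following.
\begin{itemize}
\item[\textbf{(Z)}] $Z$ has no Gaussian part, and its L\'evy measure $\nu$ on $\R^{d_1}$ satisfies
$$
\nu(|z|>a)\le Ka^{-\alpha}\quad(a>0),\qquad \int_{|z|\le a}(e\cdot z)^2\,\nu(dz)\ge K^{-1}a^{2-\alpha}\quad(a\le1,\ |e|=1).
$$
The process $Z$ is the sum of its jumps if $\alpha<1$, is symmetric if $\alpha=1$, and has mean zero if $\alpha>1$.
\item[\textbf{(S)}] $\sigma$ is a $d_1\times d_1$ matrix with $|\sigma|,|\sigma^{-1}|\le K$ and $|\sigma(t,x)-\sigma(t,y)|\le K|x-y|^\eta$.
\item[\textbf{(F)}] $|F(t,0)|\le K$, $|b|\le K$, and $b=0$ if $\alpha\le1$. If $j\ge i$ and $x,y$ differ only in the $j$-th block, then
$$
|F_i(t,x)-F_i(t,y)|\le K\big(|x_j-y_j|^{\beta_{ij}}+|x_j-y_j|\big).
$$
\item[\textbf{(H)}] For $i\ge2$ the derivative $A_i=\partial F_i/\partial x_{i-1}$ exists and is $\eta$-H\"older in $x_{i-1}$ with constant $K$. It takes values in a compact convex set $\mathcal E_i$ of $d_i\times d_{i-1}$ matrices of rank $d_i$.
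\end{itemize}
Condition (Z) holds for every strictly stable process whose spectral measure is not carried by a hyperplane (and is symmetric if $\alpha=1$). It also admits tempered, truncated and purely atomic L\'evy measures. We write $A(t,x)$ for the block matrix with $A_i$ in position $(i,i-1)$ and zeros elsewhere.

Except in Theorem~\ref{t3}, we assume \eqref{balance}. Decreasing $\eta$ and increasing $K$, we may then suppose that
\begin{equation}\label{eta}
\eta<\frac\alpha2,\qquad \eta\le\beta_{ij},\qquad \eta\le\beta_{ij}\kappa_j-\kappa_i+\alpha,\qquad \eta\le\alpha-1\ \text{ if }\alpha>1.
\end{equation}
Constants $c,C>0$ depend only on the parameters in these assumptions and on the exponents $p,s$ appearing below.

Call $s$ \emph{admissible} if $0<s<\alpha\le1$ or $1<s<\alpha$. Let $\mathcal P$ consist of the constants if $\alpha\le1$, and of the affine functions of $x_1$ if $\alpha>1$. For a bounded function $g$ on $\R^d$ set
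$$
\osc(g;x,a)=\inf_{\pi\in\mathcal P}\ \sup_{\rho(y-x)\le a}|g(y)-\pi(y)|,\qquad
\|g\|_s=\|g\|_\infty+\sup_{x,\ a>0}a^{-s}\osc(g;x,a).
$$
This is an anisotropic H\"older norm; see Lemma~\ref{lC}.

Fix an even smooth probability density $\varphi$ supported in $\{|y|\le(2K^2)^{-1/\eta}\}$. For $r\in(0,1]$ define
$$
(F^r,\sigma^r,A^r)(t,x)=\int (F,\sigma,A)(t,x+D_ry)\varphi(y)\,dy,\qquad b^r(t,x)=\int b(t,x+\sqrt r\,y)\varphi(y)\,dy.
$$
The \emph{$r$-regularized equation} is \eqref{SDE} with coefficients $F^r,b^r,\sigma^r$. These have bounded $x$-derivatives of every positive order, so the equation has a unique strong solution. We denote its transition operators by $P^r_{t,T}$.

Given $t\le1-r^\alpha$ and $x_0,x\in\R^d$, the \emph{frozen process} $\wt X$ is defined on $[t,t+r^\alpha]$ by
\begin{equation}\label{frozen}
\begin{aligned}
d\theta_v&=F^r(v,\theta_v)\,dv, &\theta_t&=x_0,\\
d\wt X_v&=\big(F^r(v,\theta_v)+A^r(v,\theta_v)(\wt X_v-\theta_v)\big)dv+B\sigma^r(v,\theta_v)\,dZ_v,\quad &\wt X_t&=x.
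\end{aligned}
\end{equation}
The second equation is linear, with deterministic coefficients.

\subsection{The main results}

\begin{thm}\label{t1}
Assume (Z), (S), (F), (H) and \eqref{balance}. For every $(t,x)\in[0,1)\times\R^d$, equation \eqref{SDE} has a weak solution on $[t,1]$ with $X_t=x$, and its law is unique. Every weak solution is a Markov process with respect to its filtration, with transition operators $P_{t,T}f(x)=\E_{t,x}f(X_T)$.
\end{thm}

\begin{thm}\label{t2}
Under the same assumptions, let $0\le t<T\le1$.
\begin{itemize}
\item[I.] The law of $X_T$ given $X_t=x$ has a density $p_{t,T}(x,\cdot)$. Let $\wt p_{t,T}(x,\cdot)$ be the density of $\wt X_T$ from \eqref{frozen}, with $x_0=x$ and $r=(T-t)^{1/\alpha}$. Then
$$
\int_{\R^d}|p_{t,T}(x,y)-\wt p_{t,T}(x,y)|\,dy\le C(T-t)^\zeta,\qquad \zeta=\frac{\eta}{1+2\alpha}.
$$
\item[II.] For every admissible $s$ and every bounded Borel function $f$,
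\begin{equation}\label{smooth}
\|P_{t,T}f\|_s\le C(T-t)^{-s/\alpha}\|f\|_\infty.
\end{equation}
In particular, the process is strong Feller.
\end{itemize}
\end{thm}

The next theorem shows that uniqueness can be lost by lowering a single index.

\begin{thm}\label{t3}
Let $\alpha\in(0,2)$, $d_1=\dots=d_n=1$, $\sigma=1$, $b=0$, and let $Z$ satisfy (Z). Fix $1\le i\le j\le n$ and $0<\beta<(\kappa_i-\alpha)/\kappa_j$. Put
$$
F_k(x)=x_{k-1}\mathbf 1_{k\ge2}+\sign(x_j)|x_j|^\beta\,\mathbf 1_{k=i},\qquad k=1,\dots,n.
$$
Then \eqref{SDE} with $X_0=0$ has two strong solutions with mutually singular laws.
\end{thm}

For monotone systems, weak uniqueness improves to uniqueness for individual paths of the noise.

\begin{cor}\label{c1}
In the setting of Theorem~\ref{t1}, suppose that $d_1=\dots=d_n=1$, that $b=0$, that $\sigma$ depends on $t$ only, and that $F_i$ is non-decreasing in $x_j$ for $j\ne i$. Fix an initial point. Then, for almost every path of $\int\sigma\,dZ$, the integral equation \eqref{SDE} has exactly one c\`adl\`ag solution, and this solution is adapted to the filtration of $Z$.
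\end{cor}

\begin{rem}
The system in Theorem~\ref{t3} is monotone, so the exponents in Corollary~\ref{c1} are sharp too. We make no claim about the case of equality in \eqref{balance}.
\end{rem}

\subsection{Related results: an overview}

For $n=1$, the result of \cite{K} was extended to wider classes of noises by Zhao \cite{Z} and by Chen, Zhang and Zhao \cite{CZZ}. Our contribution concerns $n\ge2$.

Brownian chains with Lipschitz drift were studied by Delarue and Menozzi \cite{DM} and by Menozzi \cite{M}. The linearization \eqref{frozen}, the convexity requirement in (H), and the compactness argument in Lemma~\ref{lD} come from \cite{DM}. The thresholds for H\"older drift were found in \cite{C} for two equations and in \cite{CM} in general.

For stable chains with linear drift, the martingale problem was treated in \cite{HM}, under restrictions on the dimension, and in \cite{HMP}. Besides \cite{MM}, the work closest to ours is that of Marino \cite{Ma}. He proved Schauder estimates for chains with linear transmission and additive symmetric stable noise, under anisotropic regularity assumptions of the same type as \eqref{balance}. For $\alpha\ge1$ these estimates already point to the exponents \eqref{balance} in that special case. For $\alpha<1$ they require $\alpha>1/2$ and further conditions on the indices. Schauder estimates for nonlocal kinetic equations, which correspond to $n=2$ and $F_2=x_1$, are proved in \cite{HWZ,IS}. Strong uniqueness for certain kinetic systems with an autonomous first equation is proved in \cite{LMP}; compare Corollary~\ref{c1}. We know of no earlier result that reaches \eqref{balance} for a chain with $\alpha<1$, or for a jump-driven chain with nonlinear transmission, or for a chain with a state-dependent coefficient in front of a singular noise.

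Several of our tools are borrowed. The regularity proof is a perturbation argument in the style of Campanato and Caffarelli \cite{Ca}. The summation of one-step errors is Lindeberg's replacement method. Obtaining densities from a one-step approximation is the idea of \cite{FP,DF}, and the splitting of the noise in Lemma~\ref{lD} follows \cite{SSW}. The example in Theorem~\ref{t3} is that of \cite{TTW,CM,MM}; we prove it for all $\alpha$ and all pairs $(i,j)$ at once.

\section{Preliminaries to the proofs}\label{s3}

\subsection{The method: an outline}

Suppose for simplicity that $b=0$. The function $u(v,x)=P^r_{v,T}f(x)$ is harmonic for the regularized equation, and we want it to be approximately harmonic for \eqref{SDE}. Over a time step of length $r^\alpha$, both equations are close to the frozen process. Tested against a function $g$, the discrepancy is at most
$$
C\|g\|_s\,r^{s+\delta\min(s,1)},\qquad \delta=\eta/\kappa_n.
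$$
There are about $r^{-\alpha}$ steps. The total error therefore tends to zero if $s$ is close to $\alpha$ and we can control $\|u(v,\cdot)\|_s$ uniformly in $r$. Such control follows from the same one-step estimate, because the frozen process has a smooth density.

The noise may have no moment of order $\alpha$, so the constants may blow up as $s\uparrow\alpha$. This does no harm, since the gain $\delta$ does not depend on $s$.

\subsection{Stochastic integrals and H\"older norms}

For $r\in(0,1]$ the process
\begin{equation}\label{hatZ}
\wh Z_w=r^{-1}(Z_{t+r^\alpha w}-Z_t)
\end{equation}
has L\'evy measure $r^\alpha\nu(r\,\cdot)$, and it satisfies (Z) with the same $K$.

\begin{lem}\label{lM}
Let $0<p<\alpha$. For every predictable matrix-valued process $g$,
$$
\E\sup_{v\le1}\Big|\int_0^vg\,dZ\Big|^p\le C\,\E\Big(\int_0^1|g_v|^2dv\Big)^{p/2}.
$$
\end{lem}

\begin{proof}
Write $Z_v=Z'_v+Z''_v+mv$. Here $Z'$ is the compensated sum of the jumps of size at most $1$, and $Z''$ is the sum of the other jumps. By (Z),
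$$
|m|+\int_{|z|\le1}|z|^2\nu(dz)+\int_{|z|>1}|z|^p\nu(dz)\le C.
$$
The drift term is bounded by the Cauchy--Schwarz inequality. For $Z'$ we use $\E\sup|M|^p\le C\E\langle M\rangle^{p/2}$, valid for locally square integrable martingales and $p\le2$ \cite{LLP}. If $p\le1$, subadditivity of $a\mapsto a^p$ bounds the contribution of $Z''$ by $C\E\int_0^1|g_v|^pdv$. If $p>1$, we get the same bound by compensating $Z''$ and using the Burkholder--Davis--Gundy inequality and subadditivity of $a\mapsto a^{p/2}$. Jensen's inequality completes the proof.
\end{proof}

\begin{lem}\label{lC}
Let $s$ be admissible and $\|g\|_s<\infty$. If $s<1$, then $|g(y)-g(x)|\le2\|g\|_s\rho(y-x)^s$. If $s>1$, then the gradient $\nabla_1g$ in the first block exists, $|\nabla_1g|\le C\|g\|_s$, and
\begin{align}
|g(y)-g(x)-\nabla_1g(x)\cdot(y_1-x_1)|&\le C\|g\|_s\,\rho(y-x)^s,\label{taylor}\\
|\nabla_1g(y)-\nabla_1g(x)|&\le C\|g\|_s\,\rho(y-x)^{s-1}.\label{grad}
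\end{align}
\end{lem}

\begin{proof}
The case $s<1$ is immediate. Let $s>1$ and $\|g\|_s=1$. For each $a>0$ choose $c_a+e_a\cdot(y_1-x_1)$ within $2a^s$ of $g$ on $\{\rho(y-x)\le a\}$. Then $|c_a-g(x)|\le2a^s$, $|e_1|\le C$ and $|e_a-e_{a'}|\le Ca^{s-1}$ for $a/2\le a'\le a$. Hence $e_a$ has a limit $e$ as $a\to0$, and $|e_a-e|\le Ca^{s-1}$. This gives \eqref{taylor} with $\nabla_1g(x)=e$, and $|e|\le C$. To get \eqref{grad}, subtract the expansions \eqref{taylor} at $x$ and at $y$ on the ball of radius $\rho(y-x)$ centred at $y$.
\end{proof}

Since $\mathcal P$ is finite-dimensional, a bound on $\|g\|_s$ is preserved under pointwise limits.

\subsection{The mollified flow and the frozen process}

The balance condition enters the proofs only through the following lemma. For $r\in(0,1]$ put
$$
G(t,x,y)=r^\alpha D_r^{-1}\big(F(t,x+D_ry)-F(t,x)\big)-A(t,x)y.
$$

\begin{lem}\label{lG}
We have
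\begin{equation}\label{G}
|G|\le C(1+|y|),\qquad |G|\le Cr^\eta(1+|y|)^{1+\eta},\qquad |G_1|\le Cr^\eta(1+|y|),
\end{equation}
and
\begin{equation}\label{moll}
|r^\alpha D_r^{-1}(F^r-F)|+|F^r-F|+|\sigma^r-\sigma|\le Cr^\eta.
\end{equation}
Moreover, $F^r,b^r,\sigma^r$ satisfy (S), (F), (H) with the same exponents and sets $\mathcal E_i$, and with a constant in place of $K$ that does not depend on $r$.
\end{lem}

\begin{proof}
Change the blocks $x_j$, $j\ge i$, one at a time, and use Taylor's formula in $x_{i-1}$. Since $\kappa_i=\kappa_{i-1}+\alpha$ and $\kappa_{i-1}\ge1$, this gives
$$
|G_i|\le C\sum_{j\ge i}r^{\beta_{ij}\kappa_j-\kappa_i+\alpha}(1+|y_j|)+C\,\mathbf 1_{i\ge2}\,|y_{i-1}|\min\{1,(r|y_{i-1}|)^\eta\}.
$$
Together with \eqref{eta}, this proves \eqref{G}. As $\varphi$ is even, $r^\alpha D_r^{-1}(F^r-F)=\int G(t,x,y)\varphi(y)\,dy$, which bounds the first term in \eqref{moll}. The other two terms are bounded using (S) and
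\begin{equation}\label{modF}
|F(t,x+h)-F(t,x)|\le C(|h|^\eta+|h|).
\end{equation}
The choice of the support of $\varphi$ gives $|\sigma^r-\sigma|\le(2K)^{-1}$, hence $|(\sigma^r)^{-1}|\le2K$. Convexity gives $A_i^r\in\mathcal E_i$, and the H\"older bounds are preserved by averaging.
\end{proof}

We now rescale \eqref{frozen}. For $w\in[0,1]$ let $\wh A_w$, $\wh\sigma_w$ and $\wt Y_w$ be the values of $A^r(v,\theta_v)$, $\sigma^r(v,\theta_v)$ and $D_r^{-1}(\wt X_v-\theta_v)$ at $v=t+r^\alpha w$. Then
$$
d\wt Y_w=\wh A_w\wt Y_w\,dw+B\wh\sigma_w\,d\wh Z_w.
$$
Let $R_w$ be the resolvent of $\wh A$ from time $w$ to time $1$. It is bounded by $C$, and
\begin{equation}\label{repr}
\wt X_{t+r^\alpha}=\theta_{t+r^\alpha}+D_r\big(R_0D_r^{-1}(x-x_0)+\xi\big),\qquad \xi=\int_0^1R_wB\wh\sigma_w\,d\wh Z_w.
\end{equation}
The first block row of $\wh A$ vanishes, so $(R_0y)_1=y_1$.

\begin{lem}\label{lD}
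The vector $\xi$ has a smooth density $q\le C$. For $0\le s<\alpha$ and $k=0,1,2$,
$$
\int(1+|y|)^s|\nabla^kq(y)|\,dy\le C.
$$
\end{lem}

\begin{proof}
For $\lambda\in\R^d$ put $\psi(w)=R_w^*\lambda$. We first show that
\begin{equation}\label{control}
\int_0^1|\psi_1(w)|^2dw\ge c|\lambda|^2
\end{equation}
for all measurable $\wh A$ with subdiagonal blocks in the sets $\mathcal E_i$. If not, there are such matrices $\wh A^{(l)}$ and unit vectors $\lambda^{(l)}$ for which the integral tends to zero. Along a subsequence, $\wh A^{(l)}$ converges weakly in $L^2$ and $\psi^{(l)}$ converges uniformly. By convexity, the blocks $\wh A_i$ of the limit lie in $\mathcal E_i$ almost everywhere. The limit $\psi$ satisfies
$$
\psi_{i-1}'=-\wh A_i^*\psi_i\quad(2\le i\le n),\qquad \psi_1\equiv0,\qquad|\psi(1)|=1.
$$
Each $\wh A_i^*$ is injective, so $\psi_2,\dots,\psi_n$ vanish in turn. This contradiction proves \eqref{control}.

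Let $\wh\nu$ be the L\'evy measure of $\wh Z$. Split $\xi=\xi'+\xi''$, where $\xi'$ is the integral against the compensated jumps of size at most $1$. The two parts are independent, and $\E|\xi''|^s\le C$ by the proof of Lemma~\ref{lM}. Write $\E e^{i\lambda\cdot\xi'}=e^{-\Psi(\lambda)}$ and $\omega_w=\wh\sigma_w^*\psi_1(w)$. For $|\omega|\ge1$, the lower bound in (Z) with $a=1/|\omega|$ gives
$$
\int_{|z|\le1}\big(1-\cos(\omega\cdot z)\big)\,\wh\nu(dz)\ge c|\omega|^\alpha.
$$
By \eqref{control} and the bound $|\omega_w|\le C|\lambda|$, we have $\int_0^1|\omega_w|^\alpha dw\ge c|\lambda|^\alpha$. Therefore $\operatorname{Re}\Psi(\lambda)\ge c|\lambda|^\alpha-C$. Also $|\nabla\Psi(\lambda)|\le C|\lambda|$ and $|\nabla^k\Psi|\le C_k$ for $k\ge2$. Thus $e^{-\Psi}$, and with it the density of $\xi'$, lies in a fixed bounded subset of the Schwartz space. Convolution with the law of $\xi''$ gives the result.
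\end{proof}

\section{Proofs of Theorem~\ref{t1} and Theorem~\ref{t2}}\label{s4}

\subsection{The one-step estimate}

Put
$$
p_0=\frac{\alpha}{1+\alpha},\qquad \delta=\frac{\eta}{\kappa_n},\qquad \delta_s=\delta\min(s,1).
$$

\begin{lem}\label{lS}
Let $r\in(0,1]$, $t'=t+r^\alpha\le1$ and $\rho(x-x_0)\le r$. Let $X$ be a weak solution of either \eqref{SDE} or the $r$-regularized equation, with $X_t=x$. Let $\wt X$ be given by \eqref{frozen} with the same noise. Then
\begin{gather}
\E\sup_{t\le v\le t'}|D_r^{-1}(X_v-\theta_v)|^p\le C\quad(0<p<\alpha),\label{size}\\
\E|D_r^{-1}(X_{t'}-\wt X_{t'})|^{p_0}\le Cr^{\eta p_0}.\label{strong}
\end{gather}
For every admissible $s$ and every $g$ with $\|g\|_s<\infty$,
\begin{equation}\label{weak}
\Big|\E g(X_{t'})-\E g(\wt X_{t'})-\nabla_1g(\theta_{t'})\cdot\E\int_t^{t'}b(v,X_v)\,dv\Big|\le C\|g\|_s\,r^{s+\delta_s}.
\end{equation}
The gradient term is absent if $\alpha\le1$, and $b$ is replaced by $b^r$ for the regularized equation.
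\end{lem}

\begin{proof}
Let $Y_w$ be the value of $D_r^{-1}(X_v-\theta_v)$ at $v=t+r^\alpha w$. Then $|Y_0|\le\sqrt n$ and
$$
dY_w=(\wh A_wY_w+H_w)\,dw+B(\wh\sigma_w+S_w)\,d\wh Z_w.
$$
For a solution of \eqref{SDE},
$$
H_w=G^r(v,\theta_v,Y_w)+r^\alpha D_r^{-1}(F-F^r)(v,X_v)+r^{\alpha-1}Bb(v,X_v),\qquad S_w=\sigma(v,X_{v-})-\sigma^r(v,\theta_v),
$$
where $G^r$ is the function $G$ built from $F^r$. For the regularized equation, replace $F,b,\sigma$ by $F^r,b^r,\sigma^r$. In both cases Lemma~\ref{lG} and \eqref{eta} show that $H_w$ satisfies the three bounds \eqref{G} with $y=Y_w$, and that
$$
|S_w|\le C\min\{1,\ r^\eta(1+|Y_{w-}|)^\eta\}.
$$

Put $Y^*=1+\sup_w|Y_w|$. The first bound in \eqref{G}, Gronwall's inequality and Lemma~\ref{lM} give $\E(Y^*)^p\le C$ for $p<\alpha$. This is \eqref{size}, and the same bound holds for $\wt Y$. Since $2\eta<\alpha$, Lemma~\ref{lM} and Jensen's inequality show that $I=\sup_w|\int_0^wS\,d\wh Z|$ satisfies
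$$
\E I^p\le C\Big(\E\int_0^1|S_w|^2dw\Big)^{p/2}\le Cr^{\eta p},\qquad p<\alpha.
$$

Let $\Delta=D_r^{-1}(X_{t'}-\wt X_{t'})$, with blocks $\Delta_i$. Subtracting the equations for $Y$ and $\wt Y$ and using Gronwall's inequality, we get
$$
|\Delta|\le C\big(r^\eta(Y^*)^{1+\eta}+I\big),\qquad |\Delta_1|\le Cr^\eta Y^*+I.
$$
The second bound uses the last inequality in \eqref{G} and the vanishing of the first block row of $\wh A$. As $(1+\eta)p_0<\alpha$, the first bound gives \eqref{strong}. The second gives $\E|\Delta_1|^s\le Cr^{\eta s}$. For $i\ge2$ we have $s/\kappa_i\le p_0$, so \eqref{strong} yields $\E|\Delta_i|^{s/\kappa_i}\le Cr^{\eta s/\kappa_i}$. Consequently
\begin{equation}\label{rho}
\E\rho(X_{t'}-\wt X_{t'})^s\le Cr^{s(1+\delta)},\qquad \E\rho(\wt X_{t'}-\theta_{t'})^s\le Cr^s.
\end{equation}
For $s<1$, \eqref{weak} follows from \eqref{rho} and Lemma~\ref{lC}.

Now let $s>1$. By \eqref{taylor} and \eqref{grad},
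\begin{multline*}
\big|g(X_{t'})-g(\wt X_{t'})-\nabla_1g(\theta_{t'})\cdot(X^1_{t'}-\wt X^1_{t'})\big|\\
\le C\|g\|_s\Big(\rho(X_{t'}-\wt X_{t'})^s+\rho(\wt X_{t'}-\theta_{t'})^{s-1}\rho(X_{t'}-\wt X_{t'})\Big).
\end{multline*}
By \eqref{rho} and H\"older's inequality, the right side has expectation at most $C\|g\|_sr^{s+\delta}$. Since $Z$ has mean zero, so has the stochastic integral in $X^1_{t'}-\wt X^1_{t'}$. By \eqref{moll} and \eqref{modF}, the drift of this difference is $b(v,X_v)$, or $b^r(v,X_v)$, plus a term bounded by $Cr^\eta Y^*$. The latter contributes at most $C\|g\|_sr^{\alpha+\eta}\le C\|g\|_sr^{s+\delta}$. This proves \eqref{weak}.
\end{proof}

The objects in \eqref{frozen} depend measurably on $(x_0,x)$. The above proof uses only pathwise bounds, Lemma~\ref{lM} and the martingale property, all of which hold under $\P(\cdot\,|\,\Gamma)$ for $\Gamma\in\F_t$. Hence Lemma~\ref{lS} remains true for $x_0=x=X_t$ random, with expectations conditioned on $\F_t$.

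\subsection{The density and the existence of a solution}

The following lemma does not assume uniqueness. It contains statement I of Theorem~\ref{t2}.

\begin{lem}\label{lA}
Let $X$ be a weak solution of \eqref{SDE} on $[t,T]$. Put $\tau_k=2^{-k}(T-t)$ and $r_k=\tau_k^{1/\alpha}$. Let $\wt X^{(k)}$ be the value at time $T$ of the frozen process started at time $T-\tau_k$, with $r=r_k$ and $x_0=x=X_{T-\tau_k}$. Then its law $\mu_k$ satisfies
$$
\|\mathrm{Law}(X_T)-\mu_k\|_{TV}\le C\tau_k^\zeta,\qquad k\ge0.
$$
Consequently $X_T$ has a density, and for every Borel set $\Gamma$ and every $k\ge0$,
\begin{equation}\label{ac}
\P(X_T\in\Gamma)\le C\tau_k^\zeta+C|\Gamma|/\det D_{r_k}.
\end{equation}
\end{lem}

\begin{proof}
Let $|f|\le1$, $a\in(0,1]$ and $f_a(x)=\int f(x+aD_{r_k}y)\varphi(y)\,dy$. Let $l\in\{k,k+1\}$, so that $D_{r_l}^{-1}D_{r_k}$ and its inverse are bounded by $C$. Conditioning on $\F_{T-\tau_l}$ and using \eqref{repr} and $\|\nabla q\|_{L^1}\le C$, we obtain $|\mu_l(f)-\mu_l(f_a)|\le Ca$. Next,
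$$
|f_a(x)-f_a(x')|\le C\min\{1,a^{-1}|D_{r_k}^{-1}(x-x')|\}\le Ca^{-p_0}|D_{r_k}^{-1}(x-x')|^{p_0}.
$$
By \eqref{strong}, $|\mu_l(f_a)-\E f_a(X_T)|\le Ca^{-p_0}r_k^{\eta p_0}$. Choosing $a=r_k^{\eta p_0/(1+p_0)}=\tau_k^\zeta$, we find $\|\mu_k-\mu_{k+1}\|_{TV}\le C\tau_k^\zeta$. By \eqref{strong} again, $\wt X^{(k)}\to X_T$ in probability, so summation over $k$ proves the first claim. Finally, $\mu_k$ has a density bounded by $C/\det D_{r_k}$, which gives \eqref{ac}.
\end{proof}

We now prove existence, by the usual compactness argument. Let $X^r$ solve the $r$-regularized equation with $X^r_t=x$. By Lemma~\ref{lM}, Gronwall's inequality and Aldous's criterion \cite[Theorem VI.4.5]{JS}, the laws of $X^r$ are tight in the Skorokhod space. Let $X$ be a weak limit along a sequence $r\to0$.

Write the generator of \eqref{SDE} as $L_v+b(v,\cdot)\cdot\nabla_1$, where, with $m$ as in the proof of Lemma~\ref{lM},
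$$
L_v\phi(x)=(F+B\sigma m)\cdot\nabla\phi(x)+\int\big(\phi(x+B\sigma z)-\phi(x)-\mathbf 1_{|z|\le1}B\sigma z\cdot\nabla\phi(x)\big)\nu(dz).
$$
For $\phi\in C_c^\infty$, the function $L_v\phi$ is bounded and continuous in $x$. By \eqref{moll}, it is the uniform limit of its regularized counterparts. So this part of the martingale problem passes to the limit.

For the term with $b$, note that by Lemma~\ref{lG} the bound \eqref{ac} holds for $X_v^r$, $v>t$, with a constant independent of $r$. For almost every $v$ it then holds for $X_v$, first for open sets and then for Borel sets by outer regularity. Thus these laws are uniformly absolutely continuous. Since $b^r(v,\cdot)\to b(v,\cdot)$ almost everywhere, we may replace $b^r$ and $b$ in
$$
\int(b^r\cdot\nabla_1\phi)(v,X^r_v)\,dv\qquad\text{and}\qquad\int(b\cdot\nabla_1\phi)(v,X_v)\,dv
$$
by $b^{r'}$, with errors that tend to zero in $L^1(\P)$ as $r,r'\to0$. For fixed $r'$ the function $b^{r'}$ is continuous in $x$, so this term passes to the limit too.

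Hence $X$ solves the martingale problem for \eqref{SDE}. Every solution of that problem is the law of a weak solution \cite[Theorems II.2.42 and III.2.26]{JS}.

\subsection{Regularity of the approximate harmonic functions}

\begin{prop}\label{pR}
Let $s$ be admissible. For $f\in C_b^\infty$, $\eps\in(0,1]$ and $0\le t<T\le1$,
$$
\|P^\eps_{t,T}f\|_s\le C(T-t)^{-s/\alpha}\|f\|_\infty,
$$
where $C$ does not depend on $\eps$.
\end{prop}

\begin{proof}
By Lemma~\ref{lG}, the $\eps$-regularized equation is itself an equation of the form \eqref{SDE}, and it satisfies our assumptions uniformly in $\eps$. Throughout this proof, we apply the preceding lemmas with this equation in the role of \eqref{SDE}. Put
$$
u_t=P^\eps_{t,T}f,\qquad M=\sup_{t<T}(T-t)^{s/\alpha}\|u_t\|_s.
$$

\emph{Step 1: $M$ is finite.} In this step constants may depend on $\eps$ and $f$. Let $X^x$ be the solution started from $x$ at time $t$. Since $\sigma^\eps$ is bounded and the drift grows at most linearly, $\E\sup_v|X^x_v|^s<\infty$. On an interval of length $\ell$, Lemma~\ref{lM} gives
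$$
\E\sup\Big|\int g\,dZ\Big|^p\le C\ell^{p/2}\,\E\sup|g|^p.
$$
The coefficients are Lipschitz, so iteration over short intervals yields $\E\sup_v|X^x_v-X^y_v|^s\le C|x-y|^s$. This settles the case $s<1$.

If $s>1$, every function $g$ with bounded first and second derivatives satisfies
$$
|g(a)+g(a')-2g(a'')|\le C\big(|a+a'-2a''|+|a-a'|^s\big).
$$
Apply this to the coefficients and repeat the iteration with $p=1$. This gives
$$
\E\sup_v|X^{x+h}_v+X^{x-h}_v-2X^x_v|\le C|h|^s.
$$
Applying the same inequality to $f$, we get $|u_t(x+h)+u_t(x-h)-2u_t(x)|\le C|h|^s$. The function $u_t$ is bounded and continuous, so it belongs to the Euclidean H\"older space $C^{1,s-1}$, uniformly in $t$ \cite[Chapter V, \S4]{St}. As $\kappa_i>s$ for $i\ge2$, it follows that $M<\infty$.

\emph{Step 2: the uniform bound.} Let $\chi,\tau_0\in(0,1/2)$ be parameters to be chosen. Fix $t<T$, $x_0\in\R^d$ and $a>0$, and put $r=a/\chi$. If $r^\alpha>\tau_0(T-t)$, we simply use
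\begin{equation}\label{large}
a^{-s}\osc(u_t;x_0,a)\le\chi^{-s}\tau_0^{-s/\alpha}(T-t)^{-s/\alpha}\|f\|_\infty.
\end{equation}

Suppose now that $r^\alpha\le\tau_0(T-t)$. Put $t'=t+r^\alpha$ and $g=u_{t'}$, so that $\|g\|_s\le2M(T-t)^{-s/\alpha}$. Let $\wt X^x$ be the frozen process with base point $x_0$ and initial value $x$. The gradient term in \eqref{weak} is at most $C\|g\|_sr^\alpha$. Hence the Markov property and \eqref{weak} give
\begin{equation}\label{near}
|u_t(x)-\E g(\wt X^x_{t'})|\le C\|g\|_s\,r^s\tau_0^\gamma\quad\text{for }\rho(x-x_0)\le r,\qquad\gamma=\frac{\min(\delta_s,\alpha-s)}{\alpha}.
\end{equation}

Let $\pi\in\mathcal P$ be the Taylor polynomial of $g$ at $\theta_{t'}$ from Lemma~\ref{lC}, and put $\wh g(y)=r^{-s}(g-\pi)(\theta_{t'}+D_ry)$. Then $|\wh g(y)|\le C\|g\|_s(1+|y|)^s$. By \eqref{repr},
$$
\E g(\wt X^x_{t'})=\E\pi(\wt X^x_{t'})+r^sV\big(D_r^{-1}(x-x_0)\big),\qquad V(y)=\int\wh g(z)\,q(z-R_0y)\,dz.
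$$
The first term on the right belongs to $\mathcal P$ as a function of $x$, because $(R_0y)_1=y_1$. By Lemma~\ref{lD}, $|\nabla V|+|\nabla^2V|\le C\|g\|_s$ on $\{\rho(y)\le1\}$.

Let $s_*=1$ if $s<1$, and $s_*=2$ if $s>1$. On $\{\rho(y)\le\chi\}$ we have $|y|\le C\chi$. If $s>1$, we also have $|y_i|\le\chi^2$ there for $i\ge2$, since $\kappa_i>2$. Taylor's formula therefore gives $\osc(V;0,\chi)\le C\|g\|_s\chi^{s_*}$. Combining this with \eqref{near} and $r=a/\chi$, we obtain
\begin{equation}\label{small}
a^{-s}\osc(u_t;x_0,a)\le C\big(\chi^{-s}\tau_0^\gamma+\chi^{s_*-s}\big)M(T-t)^{-s/\alpha}.
\end{equation}
Choose first $\chi$ and then $\tau_0$ so that $C(\chi^{-s}\tau_0^\gamma+\chi^{s_*-s})\le1/2$. Then \eqref{large} and \eqref{small} give $M\le M/2+C\|f\|_\infty$, and Step 1 completes the proof.
\end{proof}

\subsection{Weak uniqueness and the Markov property}

Fix an admissible $s$ so close to $\alpha$ that $s+\delta_s>\alpha$. This is possible because $\delta$ does not depend on $s$. Put $\gamma'=\min(s+\delta_s-\alpha,1/2)>0$.

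Let $X$ be any weak solution of \eqref{SDE} on an interval containing $[t,T]$, and let $f\in C_b^\infty$. For $N\ge2$ set
$$
r^\alpha=\frac{T-t}{N},\qquad t_k=t+kr^\alpha,\qquad u_k=P^r_{t_k,T}f,
$$
and write $\E_k=\E(\cdot\,|\,\F_{t_k})$. Let $X'$ solve the $r$-regularized equation on $[t_k,t_{k+1}]$, with the same noise as $X$ and with $X'_{t_k}=X_{t_k}$. Then $u_k(X_{t_k})=\E_ku_{k+1}(X'_{t_{k+1}})$.

Apply \eqref{weak} to $X$ and to $X'$, with $g=u_{k+1}$ and $x_0=X_{t_k}$. The frozen process is the same in both cases, so
$$
\big|\E_ku_{k+1}(X_{t_{k+1}})-u_k(X_{t_k})\big|\le C\|u_{k+1}\|_s\Big(r^{s+\delta_s}+\E_k\int_{t_k}^{t_{k+1}}|b(v,X_v)-b^r(v,X'_v)|\,dv\Big).
$$
The integral is present only when $\alpha>1$. In that case \eqref{size} with $p=1$ gives $\E_k|X_v-X'_v|\le Cr$, and $b^r$ has Lipschitz constant $Cr^{-1/2}$. Therefore, in all cases,
$$
\E\big|\E_ku_{k+1}(X_{t_{k+1}})-u_k(X_{t_k})\big|\le C\|u_{k+1}\|_s\int_{t_k}^{t_{k+1}}\big(r^{\gamma'}+\E|b-b^r|(v,X_v)\big)dv.
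$$

For $v\in[t_k,t_{k+1})$ we have $\|u_{k+1}\|_s\le C\|f\|_s(T-v)^{-s/\alpha}$. When $k\le N-2$, this follows from Proposition~\ref{pR}, since $T-t_{k+1}\ge(T-v)/2$. When $k=N-1$, it holds because $u_N=f$. Summing over $k$, we obtain
\begin{equation}\label{key}
\E\big|\E(f(X_T)\,|\,\F_t)-P^r_{t,T}f(X_t)\big|\le C\|f\|_s\int_t^T(T-v)^{-s/\alpha}\big(r^{\gamma'}+\E|b-b^r|(v,X_v)\big)dv.
\end{equation}
By Lemma~\ref{lA}, $X_v$ has a density for every $v>t$. Since $s<\alpha$, dominated convergence shows that the right side of \eqref{key} tends to zero as $N\to\infty$.

First take a solution with $X_t=x$. We conclude that the limit
$$
P_{t,T}f(x)=\lim_{N\to\infty}P^r_{t,T}f(x)
$$
exists, and equals $\E f(X_T)$ for every such solution. It is Borel in $x$, so it defines a Markov kernel. Returning to an arbitrary weak solution, \eqref{key} gives
$$
\E(f(X_T)\,|\,\F_t)=P_{t,T}f(X_t)\quad\text{a.s.}
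$$
for all $t<T$ and $f\in C_b^\infty$. A monotone class argument extends this to bounded Borel $f$. Thus $X$ is Markov with respect to $(\F_t)$, and its finite-dimensional distributions are determined by its initial law. Theorem~\ref{t1} is proved.

For any admissible $s$, Proposition~\ref{pR} passes to the pointwise limit and gives \eqref{smooth} for $f\in C_b^\infty$. The class of Borel functions with $|f|\le1$ and $\|P_{t,T}f\|_s\le C(T-t)^{-s/\alpha}$ is closed under pointwise limits. It therefore contains all Borel functions with $|f|\le1$. Together with Lemma~\ref{lA} for $k=0$, this proves Theorem~\ref{t2}. \qed

\subsection{Monotone systems: proof of Corollary~\ref{c1}}

By \eqref{moll}, we can choose $C$ so that $F^{r,\pm}=F^r\pm Cr^\eta(1,\dots,1)$ satisfy $F^{r,-}\le F\le F^{r,+}$ componentwise. These drifts are Lipschitz and have the same monotonicity as $F$. Let $X^{r,\pm}$ be the corresponding strong solutions.

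Fix a path of $\int\sigma\,dZ$. The integral equation \eqref{SDE} has a c\`adl\`ag solution by Carath\'eodory's theorem; let $X$ be any such solution. The function $e(v)=\sum_i(X^i_v-X^{r,+,i}_v)_+$ is absolutely continuous and vanishes at the initial time. Monotonicity and the Lipschitz property give $e'\le C_re$, so $e\equiv0$. The same argument applies from below. Hence
$$
X^{r,-}\le X\le X^{r,+}.
$$

By the compactness argument following Lemma~\ref{lA} and by Theorem~\ref{t1}, both $X^{r,+}$ and $X^{r,-}$ converge in law to the weak solution, which has no fixed times of discontinuity. Since they are ordered, $X^{r,+}_v-X^{r,-}_v\to0$ in probability for every $v$. Along a subsequence, this convergence holds almost surely for all rational $v$. On that event the solution $X$ is unique, and at rational times it is the limit of the adapted processes $X^{r,+}$. \qed

\section{Proof of Theorem~\ref{t3}}\label{s5}

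Let $Jy(t)=\int_0^ty(v)\,dv$, and put $h(y)=\sign(y)|y|^\beta$, $l=j-i+1$ and $W=J^{j-1}Z$. Suppose that $Y$ is an adapted solution of
\begin{equation}\label{fix}
Y=\mathcal TY,\qquad \mathcal Ty=W+J^lh(y).
\end{equation}
Then $X^k=J^{k-1}Z+\mathbf 1_{k\ge i}J^{k-i+1}h(Y)$, $k=1,\dots,n$, is a strong solution of \eqref{SDE} with $X^j=Y$. So it is enough to construct two solutions of \eqref{fix} with mutually singular laws.

Put $\mu=l/(1-\beta)$. The assumption on $\beta$ is equivalent to $\mu<j-1+1/\alpha$. By \eqref{hatZ} and Lemma~\ref{lM}, $\E\sup_{v\le t}|Z_v|^p\le Ct^{p/\alpha}$ for $p<\alpha$. The Borel--Cantelli lemma then shows that, almost surely, $Z_t=o(t^a)$ as $t\to0$ for every $a<1/\alpha$. Hence $W_t=o(t^\mu)$.

Since $\mu\beta+l=\mu$, we have $J^l(t^{\mu\beta})=c_0t^\mu$ for some $c_0>0$. Choose $c\in(0,1)$ with $c_0c^\beta\ge2c$. Almost surely there is $S>0$ such that $|W_t|\le ct^\mu$ on $[0,S]$.

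Choose $\Lambda\ge1+\Lambda^\beta$ and put $y^0_t=\Lambda(1+\sup_{v\le t}|W_v|)$. The map $\mathcal T$ preserves order, and it maps the set $\{|y|\le y^0\}$ into itself. Therefore the adapted processes $y^k=\mathcal T^ky^0$ decrease to a limit $Y^+$, which solves \eqref{fix} by dominated convergence.

We have $y^0_t\ge ct^\mu$. If $y^k_t\ge ct^\mu$ on $[0,S]$, then on that interval
$$
y^{k+1}_t\ge-ct^\mu+c_0c^\beta t^\mu\ge ct^\mu.
$$
So $Y^+_t\ge ct^\mu$ on $[0,S]$. Starting from $-y^0$ instead, we obtain an adapted solution with $Y^-_t\le-ct^\mu$ on $[0,S]$. The set of paths that are positive on some interval $(0,\eps)$ has probability one under the law of $Y^+$, and probability zero under the law of $Y^-$. \qed

\begin{thebibliography}{99}\small

\bibitem{Ca} L. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, \emph{Ann. of Math.} 130 (1989).

\bibitem{C} P.-\'E. Chaudru de Raynal, Weak regularization by stochastic drift: result and counter example, \emph{Discrete Contin. Dyn. Syst.} 38 (2018).

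\bibitem{CM} P.-\'E. Chaudru de Raynal, S. Menozzi, Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result, \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{CZZ} Z.-Q. Chen, X. Zhang, G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes, \emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{DF} A. Debussche, N. Fournier, Existence of densities for stable-like driven SDE's with H\"older continuous coefficients, \emph{J. Funct. Anal.} 264 (2013).

\bibitem{DM} F. Delarue, S. Menozzi, Density estimates for a random noise propagating through a chain of differential equations, \emph{J. Funct. Anal.} 259 (2010).

\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, \emph{Bernoulli} 16 (2010).

\bibitem{HWZ} Z. Hao, M. Wu, X. Zhang, Schauder estimates for nonlocal kinetic equations and applications, \emph{J. Math. Pures Appl.} 140 (2020).

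\bibitem{HM} L. Huang, S. Menozzi, A parametrix approach for some degenerate stable driven SDEs, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).

\bibitem{HMP} L. Huang, S. Menozzi, E. Priola, $L^p$ estimates for degenerate non-local Kolmogorov operators, \emph{J. Math. Pures Appl.} 121 (2019).

\bibitem{IS} C. Imbert, L. Silvestre, The Schauder estimate for kinetic integral equations, \emph{Anal. PDE} 14 (2021).

\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{K} A. Kulik, On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise, \emph{Stochastic Process. Appl.} 129 (2019); arXiv:1511.00106.

\bibitem{LLP} E. Lenglart, D. L\'epingle, M. Pratelli, Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales, \emph{S\'eminaire de Probabilit\'es XIV}, Springer, 1980.

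\bibitem{LMP} G. Lucertini, S. Menozzi, S. Pagliarani, Strong regularization by noise for a class of kinetic SDEs driven by symmetric $\alpha$-stable processes, arXiv:2410.13432.

\bibitem{Ma} L. Marino, Schauder estimates for degenerate stable Kolmogorov equations, \emph{Bull. Sci. Math.} 162 (2020).

\bibitem{MM} L. Marino, S. Menozzi, Weak well-posedness for degenerate SDEs driven by L\'evy processes, \emph{Electron. J. Probab.} 28 (2023).

\bibitem{M} S. Menozzi, Parametrix techniques and martingale problems for some degenerate Kolmogorov equations, \emph{Electron. Commun. Probab.} 16 (2011).

\bibitem{SSW} R. L. Schilling, P. Sztonyk, J. Wang, Coupling property and gradient estimates of L\'evy processes via the symbol, \emph{Bernoulli} 18 (2012).

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{TTW} H. Tanaka, M. Tsuchiya, S. Watanabe, Perturbation of drift-type for L\'evy processes, \emph{J. Math. Kyoto Univ.} 14 (1974).

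\bibitem{Z} G. Zhao, Weak uniqueness for SDEs driven by supercritical stable processes with H\"older drifts, \emph{Proc. Amer. Math. Soc.} 147 (2019).

\end{thebibliography}

\end{document}
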